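\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\mN}{\mathsf{N}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\ca}{\mathrm{ca}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\wh}{\widehat{w}}
\allowdisplaybreaks

\title{Non-signaling Assisted Capacity Region of a Multiple Access Channel with Distributed Causal CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

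\begin{document}
\maketitle

\begin{abstract}
The non-signaling (NS) assisted capacity region is determined for every $K$-user discrete memoryless multiple access channel in which each transmitter causally observes its own component of an i.i.d.\ state $S$. It is the union, over single-letter NS boxes $\mP_{X|S}$, of the rate tuples satisfying $\sum_{k\in T}R_k\le I(X_T;Y\mid X_{T^c},S)-\Delta_T$ for all $T\subseteq[K]$. The penalty $\Delta_T$ is the relative entropy distance from the posterior law of the inputs to the NS polytope. The region with non-causal channel state information at the transmitters (CSIT) is also determined. Its penalty is a maximum of directed informations. For one user the two capacities are known to agree, but there is a two-user channel whose sum capacity is $0$ with causal CSIT and $1/2$ with non-causal CSIT. The causal converse uses logically consistent processes that need not have a definite causal order. A three-user example shows that they cannot be replaced by processes that have one.
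\end{abstract}

\section{Introduction}
A $K$-user multiple access channel (MAC) with distributed state is given by a channel law $\mN(y\mid x,s)$ and a state distribution $\mP_S$, where $x=(x_1,\ldots,x_K)$ and $s=(s_1,\ldots,s_K)$. Transmitter $k$ observes only the component $S_k$, either causally or non-causally. For $K=1$, the two capacities were found by Shannon \cite{Shannon} and by Gel'fand and Pinsker \cite{GP}. For $K\ge2$, both problems are open in general. Bounds for causal CSIT appear in \cite{SK}. Lapidoth and Steinberg \cite{LS1,LS2} showed that Shannon strategies are suboptimal, and Philosof and Zamir \cite{PZ} showed that random binning is suboptimal with non-causal CSIT.

Non-signaling (NS) assistance lets the parties share any correlation that cannot carry information on its own. It includes quantum entanglement. It leaves the capacity of a point-to-point channel without state unchanged \cite{Matthews}. With state, Yao and Jafar showed that the capacity becomes $\max I(X;Y\mid S)$, first for non-causal CSIT \cite{YJvirtual} and then for causal CSIT \cite{YJcausal}. For channels without state they went on to determine the NS-assisted capacity regions of the broadcast channel \cite{YJbc} and of the MAC \cite{YJmac}, the latter answering a question of Fawzi and Ferm\'e \cite{FF}. These results leave out the MAC with causal CSIT, where assistance matters far more. Its gain in sum capacity is at most a factor $K$ without state, whereas with causal CSIT even entanglement can give a factor exponential in $K$ \cite{YJunlock}. To our knowledge, no characterization of the NS-assisted capacity region has been available for this channel.

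We give single-letter characterizations for causal CSIT (Theorem \ref{thm:ca}) and for non-causal CSIT (Theorem \ref{thm:nc}). They hold for any number of users, any finite alphabets and any correlation among the states. Table \ref{tab} places them next to the earlier results. Two features of the single-user theory do not survive. The receiver no longer performs as if it knew the state, and causal CSIT is no longer as good as non-causal CSIT. In addition, the tight causal converse involves the classical processes without causal order of Baumeler, Feix and Wolf \cite{BFW,BW} (Theorem \ref{thm:cyclic}).

\begin{table}[t]
\centering
\caption{Capacity results. The $K$-user entries are the bounds on $\sum_{k\in T}R_k$, with $U=[K]\setminus T$.}
\label{tab}
\vspace{1mm}
\small
\begin{tabular}{|l|c|c|}
\hline
Setting & Classical & NS-assisted\\ \hline
One user, causal CSIT & \cite{Shannon} & $\max I(X;Y\mid S)$ \cite{YJcausal}\\ \hline
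One user, non-causal CSIT & \cite{GP} & $\max I(X;Y\mid S)$ \cite{YJvirtual}\\ \hline
$K$ users, no state & \cite[Ch.~4]{NIT} & $I(X_T;Y\mid X_U)$ \cite{FF,YJmac}\\ \hline
$K$ users, causal CSIT & open & $I(X_T;Y\mid X_U,S)-\Delta^{\ca}_T$ [Thm.~\ref{thm:ca}]\\ \hline
$K$ users, non-causal CSIT & open & $I(X_T;Y\mid X_U,S)-\Delta^{\nc}_T$ [Thm.~\ref{thm:nc}]\\ \hline
\end{tabular}
\end{table}

Our starting point is the authentication scheme of \cite{YJcausal}. The shared box draws the channel inputs as the states arrive, and it releases the message if inputs, states and outputs pass a typicality test. The difficulty is to make this rule exactly non-signaling at every time step. In \cite{YJcausal} this is done by causally modifying the state sequence so that its type is fixed. With distributed states the relevant type is a joint one, and a modification triggered by one transmitter's state may be visible to another. We replace type fixing by a multi-party construction (Lemma \ref{lem:clip}), which is the main technical step. The converse follows the channel-absent distribution argument of \cite{YJcausal}, which derives from \cite{PPV}. The new ingredient there is the choice of that distribution.

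\section{Preliminaries}
\subsection{Notation}
We write $[a:b]=\{a,\ldots,b\}$, $[n]=[1:n]$ and $x_T=(x_k)_{k\in T}$. Whenever $T\subseteq[K]$ is given, $U$ denotes $[K]\setminus T$. Let $R(T)=\sum_{k\in T}R_k$, $R_\Sigma=R([K])$, $M_T=\prod_{k\in T}M_k$ and $M=M_{[K]}$. The indicator function is $\I[\cdot]$, and logarithms are to base $2$. Inequalities between functions are pointwise. Conditional distributions are chosen arbitrarily on conditions of probability zero.

\subsection{Sequential non-signaling correlations}
Consider finitely many parties. Each acts in a finite sequence of steps, and each step has an input and an output from finite alphabets. Let $\varphi$ be a real function of all inputs and outputs.

We call $\varphi$ \emph{$(j,i)$-consistent} if its sum over the outputs of party $j$ after step $i$ does not depend on the inputs of party $j$ after step $i$, all other variables being held fixed. We call $\varphi$ \emph{$T$-valid} if this holds for all $j\in T$ and $i\ge0$, and \emph{valid} if it holds for all parties. Valid functions form a linear space. The sum of a valid function over all outputs is a constant, its \emph{mass} $|\varphi|$. A \emph{box} is a non-negative valid function of mass $1$. Boxes are the time-ordered NS correlations of \cite{Gallego,YJcausal}.

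Let $\tau_T\varphi$ be the \emph{average} of $\varphi$ over all outputs of the parties in $T$, viewed again as a function of all variables. We use three immediate facts.
\begin{itemize}[itemsep=0pt]
\item If $\varphi$ is $T$-valid, then $\tau_T\varphi$ depends on no input or output of $T$.
\item Averaging over a party's outputs from some step onward preserves validity and mass.
\item A product of valid functions on consecutive stretches of steps is valid.
\end{itemize}

\subsection{Logically consistent processes}
Suppose that each party $k\in T$ has one step, with input $s_k$ and output $x_k$. The polytope of boxes $\mP(x_T\mid s_T)$ is denoted $\NS_T$. Following \cite{BW}, a \emph{process} on $T$ is a function $\Pi(s_T\mid x_T)\ge0$ such that
\begin{equation}\label{eq:process}
\sum_{s_T}\Pi\big(s_T\mid (t_k(s_k))_{k\in T}\big)=1\quad\text{for all maps } t_k\colon\mathcal S_k\to\mathcal X_k .
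\end{equation}
The space of valid functions is the tensor product of the one-party spaces, and each of those is spanned by the functions $\I[x_k=t_k(s_k)]$. So \eqref{eq:process} is equivalent to the known duality relation (see \cite{AB,CWW})
\begin{equation}\label{eq:pair}
\sum_{s_T,x_T}\Pi(s_T\mid x_T)\,\varphi(x_T\mid s_T)=|\varphi|\quad\text{for every valid }\varphi .
\end{equation}

A process has a \emph{definite order} if it is generated by a randomized procedure that visits the parties one at a time, choosing the next party and its input from the outputs seen so far. For an ordering $\sigma=(\sigma_1,\sigma_2,\ldots)$ of $T$, a process is \emph{$\sigma$-ordered} if it has the form $\prod_j\pi_j(s_{\sigma_j}\mid s_{\sigma_{<j}},x_{\sigma_{<j}})$ for conditional distributions $\pi_j$. With three or more parties there are processes that have no definite order \cite{BFW}.

\subsection{Multiple access channel with state}
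The channel $(\mN,\mP_S)$ has finite alphabets $\mathcal X_k,\mathcal S_k$ for $k\in[K]$, and $\mathcal Y$. The state vectors $S_i=(S_{1,i},\ldots,S_{K,i})$ are i.i.d.\ over time with an arbitrary joint law $\mP_S$. The output at time $i$ has law $\mN(\cdot\mid X_i,S_i)$. A state component seen by no one can be absorbed into $\mN$, and one seen by the receiver can be included in $Y$.

\section{NS-assisted coding with causal CSIT}
\subsection{Coding schemes}\label{sec:schemes}
A scheme with blocklength $n$ and message sizes $M_1,\ldots,M_K$ is a box $\mZ(x^n,\wh\mid w,s^n,y^n)$ shared by $K+1$ parties.
\begin{itemize}[itemsep=0pt]
\item Transmitter $k$ has $n$ steps, with inputs $(w_k,s_{k,1}),s_{k,2},\ldots,s_{k,n}$ and outputs $x_{k,1},\ldots,x_{k,n}$.
\item The receiver has one step, with input $y^n$ and output $\wh\in\prod_k[M_k]$.
\end{itemize}
For $K=1$ this is the model of \cite{YJcausal}. The messages are independent and uniform. Operating the box in time order over the channel gives the joint distribution
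\begin{equation}\label{eq:joint}
\frac1M\,\mZ(x^n,\wh\mid w,s^n,y^n)\prod_{i=1}^n\mP_S(s_i)\mN(y_i\mid x_i,s_i).
\end{equation}

\subsection{Rate and capacity}
A tuple $R\in\mathbb R_{\ge0}^K$ is achievable if there is a sequence of schemes with $\Pr(\widehat W=W)\to1$ and $\liminf\frac1n\log M_k\ge R_k$ for every $k$. The capacity region $\mathcal C^{\NS,\ca}$ is the closure of the set of achievable tuples.

\subsection{Results for NS-assisted coding with causal CSIT}
Given $\mP\in\NS_{[K]}$, let $(S,X,Y)\sim\sfp=\mP_S(s)\mP(x\mid s)\mN(y\mid x,s)$. For non-empty $T\subseteq[K]$, put $\Omega=(S_U,X_U,Y)$ and define
\begin{align}
\Delta_T^{\ca}&=\min_{(\mB_\omega)}\ \E\log\frac{\sfp(X_T\mid S_T,\Omega)}{\mB_\Omega(X_T\mid S_T)},\\
f_T^{\ca}(\mP)&=I(X_T;Y\mid X_U,S)-\Delta_T^{\ca}.
\end{align}
The minimum is over one box $\mB_\omega\in\NS_T$ for each value $\omega$ of $\Omega$. Conditioning on $\Omega$ can turn $\mP$ into a signaling correlation, and $\Delta_T^{\ca}$ measures by how much.

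\begin{theorem}\label{thm:ca}
For every MAC with state $(\mN,\mP_S)$,
\begin{equation}\label{eq:region}
\mathcal C^{\NS,\ca}=\bigcup_{\mP\in\NS_{[K]}}\big\{R\in\mathbb R_{\ge0}^K:\ R(T)\le f_T^{\ca}(\mP)\ \text{ for all }\emptyset\ne T\subseteq[K]\big\}.
\end{equation}
\end{theorem}
\noindent Section \ref{sec:proof} contains the proof. We make four observations.

\begin{enumerate}[label=\textit{O\arabic*:}]
\item The formula has no auxiliary variables, and each $f_T^{\ca}$ is concave (Lemma \ref{lem:dual}). It is also an outer bound for unassisted and for entanglement-assisted codes.
\item The penalty vanishes if $Y$ determines $S$. Thus $\Delta_T^{\ca}$ is the term by which the `virtual signaling of CSIT' of \cite{YJvirtual} fails for several users.
\item The penalty also vanishes for a common state $S_1=\cdots=S_K$. Indeed, any conditional distribution given on the diagonal extends to a box: draw one tuple $X^{(s)}$ for each value $s$ of the common state, and let party $k$ output $X_k^{(s_k)}$. The cases of one user and of a constant state give the capacity theorems of \cite{YJcausal} and \cite{YJmac}.
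\item With causal CSIT, a user has a positive NS-assisted rate only if it has a positive unassisted rate. This follows from Lemmas \ref{lem:remove} and \ref{lem:audible}.
\end{enumerate}

The converse rests on a dual form of $f_T^{\ca}$.

\begin{definition}[Test kernel]
A $T$-test kernel is a function
\[
\Xi(s,y\mid x)=\mP_{S_U}(s_U)\,\mQ(y\mid s_U,x_U)\,\Pi_\omega(s_T\mid x_T),\qquad\omega=(s_U,x_U,y),
\]
where $\mQ$ is a conditional distribution and each $\Pi_\omega$ is a process on $T$.
\end{definition}

\begin{lemma}\label{lem:dual}
For every $\mP\in\NS_{[K]}$ and non-empty $T$,
\begin{equation}\label{eq:dual}
f_T^{\ca}(\mP)=\max_{(\mB_\omega)}\E\log\frac{\mP(X_U\mid S_U)\mB_\Omega(X_T\mid S_T)}{\mP(X\mid S)}
=\min_{\Xi}\E\log\frac{\mP_S(S)\mN(Y\mid X,S)}{\Xi(S,Y\mid X)} .
\end{equation}
The last expectation equals $D(\sfp\Vert\mP\Xi)$, where $\mP\Xi$ is a probability distribution. The function $f_T^{\ca}$ is concave and upper semicontinuous, so the right side of \eqref{eq:region} is compact and convex.
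\end{lemma}

The communication problem has an ordinary time order, so one might expect processes of definite order to suffice in \eqref{eq:dual}. The next channel shows that they do not.

\begin{definition}[Cyclic channel]
Let $K=3$ and $\beta\in[0,1)$. The inputs are bits and the states are independent uniform bits. Let $V\sim\mathrm{Bernoulli}(\beta)$ and a uniform bit $G$ be independent channel noise. The output is $Y=(V,Y')$, where, with addition modulo $2$,
\[
Y'=\begin{cases}X_1+X_2+X_3,&V=1,\\
(S_1+X_3+G,\ S_2+X_1+G,\ S_3+X_2+G),&V=0.\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:cyclic}
For the cyclic channel, $\mathcal C^{\NS,\ca}=\{R\ge0:R_\Sigma\le\beta\}$, and this is also the unassisted capacity region with causal CSIT. If the minimum in \eqref{eq:dual} is restricted to processes of definite order, then the resulting region in \eqref{eq:region} contains $\{R\ge0:R_\Sigma\le1\}$.
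\end{theorem}
\noindent See Appendix \ref{app:cyclic} for the proof.

\section{Extension: Non-causal CSIT}
\subsection{Coding schemes}
With non-causal CSIT, transmitter $k$ has a single step, with input $(w_k,s_k^n)$ and output $x_k^n$. The rest of Section \ref{sec:schemes} is unchanged. The capacity region is denoted $\mathcal C^{\NS,\nc}$.

\subsection{Result}
For an ordering $\sigma$ of $T$, define
\begin{equation}
\Delta_T^\sigma=\sum_{j=1}^{|T|}I\big(X_{\sigma_j};S_{\sigma_{>j}}\mid S_{\sigma_{\le j}},X_{\sigma_{<j}},\Omega\big),\qquad
\Delta_T^{\nc}=\max_\sigma\Delta_T^\sigma ,
\end{equation}
and let $f_T^{\nc}(\mP)=I(X_T;Y\mid X_U,S)-\Delta_T^{\nc}$.

\begin{theorem}\label{thm:nc}
For every MAC with state, $\mathcal C^{\NS,\nc}$ is given by \eqref{eq:region} with $f_T^{\nc}$ in place of $f_T^{\ca}$.
\end{theorem}

\begin{corollary}\label{cor:gap}
For the cyclic channel, $\mathcal C^{\NS,\nc}=\{R\ge0:R_\Sigma\le1\}$. There is also a two-user channel with $\mathcal C^{\NS,\ca}=\{0\}$ and $\mathcal C^{\NS,\nc}=\{R\ge0:R_1+R_2\le1/2\}$.
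\end{corollary}
\noindent Theorem \ref{thm:nc} is proved in Appendix \ref{app:nc}, and the corollary in Appendices \ref{app:cyclic} and \ref{app:example}.

\begin{enumerate}[label=\textit{O\arabic*:},start=5]
\item The function $f_T^{\nc}$ is the minimum in \eqref{eq:dual} over kernels whose processes are all $\sigma$-ordered for a single $\sigma$ (Appendix \ref{app:nc}). Hence $0\le\Delta_T^{\nc}\le\Delta_T^{\ca}$, and the two regions agree in the cases \textit{O2} and \textit{O3}. For unassisted codes, an equivalence of causal and non-causal CSIT when the receivers know the state is proved in \cite{LNW}.
\item The regions also agree when only transmitter $1$ has a state. For $1\in T$, the box $\mB_\omega=\sfp(x_{T\setminus\{1\}}\mid\omega)\,\sfp(x_1\mid s,x_{T\setminus\{1\}},\omega)$ gives $\Delta_T^{\ca}\le I(X_{T\setminus\{1\}};S\mid\Omega)$, which is $\Delta_T^\sigma$ when transmitter $1$ is last. For $1\notin T$ both penalties vanish.
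\end{enumerate}

\section{Proof of Theorem \ref{thm:ca}}\label{sec:proof}
Let $\mathcal R(\mN,\mP_S)$ denote the right side of \eqref{eq:region}. The achievability proof has three stages.
\begin{enumerate}[itemsep=0pt]
\item We write down an ideal authentication rule, which is signaling.
\item We dominate it by a valid function whose mass has a small exponent (Lemmas \ref{lem:complete}--\ref{lem:receiver}).
\item We remove the excess mass by authenticating a short tag from each transmitter (Lemma \ref{lem:normalize}).
\end{enumerate}
Lemmas \ref{lem:remove} and \ref{lem:audible} deal with transmitters that cannot send a tag.

\subsection{Preliminary steps}
\noindent{\bf [Duality]} The following argument is the entropy splitting of antiblocking pairs \cite{CKLMS}, applied to boxes and processes.

\begin{proof}[Proof of Lemma \ref{lem:dual}]
The first equality holds because
\[
I(X_T;Y\mid X_U,S)=\E\log\frac{\sfp(X_T\mid S_T,\Omega)\,\mP(X_U\mid S_U)}{\mP(X\mid S)} .
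\]
For any $(\mB_\omega)$ and $\Xi$, the second expectation in \eqref{eq:dual} exceeds the first by
\begin{equation}\label{eq:gap}
\E\log\frac{\sfp(S,X,Y)}{\mP(X_U\mid S_U)\,\mB_\Omega(X_T\mid S_T)\,\Xi(S,Y\mid X)} .
\end{equation}
By \eqref{eq:pair} the denominator is a probability distribution, so \eqref{eq:gap} is non-negative.

To make it zero, take $\mQ=\sfp(y\mid s_U,x_U)$. Fix $\omega$ of positive probability, let $\nu=\sfp(s_T,x_T\mid\omega)$, and let $\mB_\omega$ maximize $\E_\nu\log\mB$ over $\NS_T$. Put $v=\nu/\mB_\omega$ on the support of $\nu$, and $v=0$ elsewhere. First-order optimality gives $\lambda:=\max_{\mB\in\NS_T}\sum v\mB\le1$. By linear programming duality there is $\Pi'\ge v$ with $\sum\Pi'\varphi=\lambda|\varphi|$ for all valid $\varphi$. Then $\Pi_\omega=\Pi'+(1-\lambda)/|\mathcal S_T|$ is a process, and $\mB_\omega\Pi_\omega\ge\nu$. Both sides sum to $1$, so they are equal and \eqref{eq:gap} vanishes.

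As a function of the variables of $T$, the box $\mP$ is valid with mass $\mP(x_U\mid s_U)$. So $\mP\Xi$ sums to $1$ by \eqref{eq:pair}. Finally, mixing $\mQ$ and $\Pi_\omega$ with uniform distributions shows that the minimum equals the infimum over \emph{positive} kernels, meaning those with $\mQ,\Pi_\omega>0$. Each positive kernel gives a continuous affine function of $\mP$. This proves the last assertion.
\end{proof}

\noindent{\bf [Completion to a valid function]} For one step per party, conversions of sub-non-signaling strategies into NS ones, at a cost depending only on the number of parties, appear in \cite{HK}. We need a form that treats a whole segment of steps at once.

\begin{lemma}\label{lem:complete}
Let the steps of each of $J$ parties be split into $L$ consecutive non-empty segments. Let $\tau_{j,b}$ average over the outputs of party $j$ in segment $b$, and let $\lambda\ge1$. Suppose that functions $H_u\ge0$, $u\in[0:L]^J$, satisfy the following for each $j$.
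\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $H_u$ does not depend on the variables of party $j$ in segments after $u_j$.
\item If $u_j\ge1$, then $H_u$ is $(j,i)$-consistent for every step $i$ of segment $u_j$.
\item If $u_j\ge1$, then $\tau_{j,u_j}H_u\le\lambda H_{u-1_j}$, where $1_j$ is the $j$th unit vector.
\end{enumerate}
Then, with $\kappa=(2J\lambda)^{JL}$, there is a valid $h$ such that
\[
H_{(L,\ldots,L)}\le h\le2\kappa\sum_uH_u,\qquad|h|=\kappa|H_0| .
\]
\end{lemma}

\begin{proof}
Put $D_u=\prod_{j:u_j\ge1}(\Id-\tau_{j,u_j})H_u$. We claim that $D_u$ is valid. For $u_j=0$ it is $\{j\}$-valid by (a). For $u_j\ge1$, consider $(\Id-\tau_{j,u_j})H_u$ and a step $i$ of party $j$.
\begin{itemize}[itemsep=0pt]
\item If $i$ precedes segment $u_j$, then the sum over the outputs after $i$ is zero.
\item If $i$ lies in the segment, then $H_u$ is $(j,i)$-consistent by (b). So is $\tau_{j,u_j}H_u$, because by (b) it depends on no input of party $j$ after the first step of the segment.
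\item If $i$ follows the segment, then (a) applies.
\end{itemize}
The other operators act on other parties' variables and preserve these properties. So $D_u$ is valid, and its mass is zero unless $u=0$.

Expanding the product and applying (c) repeatedly shows that $D_u$ differs from $H_u$, pointwise, by at most $\sum_A\lambda^{|A|}H_{u-1_A}$. Here $A$ ranges over the non-empty subsets of $\{j:u_j\ge1\}$, and $1_A=\sum_{j\in A}1_j$. Let $\theta=2J\lambda$, $e(u)=\sum_j(L-u_j)$, and
\[
h=\sum_u\theta^{e(u)}D_u .
\]
In the resulting upper and lower bounds on $h$, the coefficient of $H_u$ differs from $\theta^{e(u)}$ by at most
\[
\theta^{e(u)}\big((1+\lambda/\theta)^J-1\big)\le\theta^{e(u)}(\sqrt{\mathrm e}-1)<\theta^{e(u)} .
\]
For $u=(L,\ldots,L)$ the coefficient is exactly $1$. The claims follow.
\end{proof}

\noindent{\bf [Envelopes]} In this part the parties are the transmitters alone. For $g\ge0$, define the \emph{envelope} $g^T$ as the pointwise minimum of $\tau_Th$ over all $T$-valid $h\ge g$. This is a separate feasible linear program for each value of the variables outside $T$, so one $h$ attains the minimum everywhere. The envelope depends on no variable of $T$, and $g^\emptyset=g$. Moreover,
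\begin{equation}\label{eq:env}
\tau_Tg\le g^T,\qquad(g^T)^{T'}\le g^{T\cup T'} .
\end{equation}
The first inequality is clear. For the second, let $h$ attain $g^{T\cup T'}$. Then $\tau_Th\ge g^T$ and $\tau_Th$ is $T'$-valid, so $(g^T)^{T'}\le\tau_{T'}\tau_Th=g^{T\cup T'}$.

A \emph{frame} consists of $m$ steps of each transmitter, with $m$ and the alphabets fixed. Given non-negative functions $g_1,\ldots,g_r$ on $r$ consecutive frames, and $c\in[0:r]^K$, let
\begin{equation}
G=\prod_{i=1}^rg_i,\qquad G_c=\prod_{i=1}^rg_i^{T_i(c)},\qquad T_i(c)=\{k:c_k<i\}.
\end{equation}
Thus $G_c$ keeps transmitter $k$ for its first $c_k$ frames only. By \eqref{eq:env},
\begin{equation}\label{eq:cuts}
(G_c)_{c'}\le G_{c\wedge c'},\qquad\tau_TG_c\le G_{c[T]},
\end{equation}
where $c\wedge c'$ is the coordinatewise minimum and $c[T]$ is $c$ with its coordinates in $T$ set to $0$.

It is easy to dominate $G$ by a valid function of small mass, one frame at a time. But such a function can be exponentially too large at some points. The next lemma also controls it pointwise.

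\begin{lemma}\label{lem:clip}
For a fixed frame format there is a non-decreasing sequence $\ell(r)\ge1$, with $\log\ell(r)=o(r)$, such that for all $g_1,\ldots,g_r\ge0$ some valid $F$ satisfies
\[
G\le F\le\ell(r)\sum_{c\in[0:r]^K}G_c .
\]
\end{lemma}

\begin{proof}
We use induction on $K$. For $K=0$ take $F=G$. Let $K\ge1$, and let $\ell'$ be a sequence that works for every proper subset of the transmitters. Fix $L\le r$ and split the frames into $L$ consecutive non-empty \emph{blocks}, each of at most $d=\lceil r/L\rceil$ frames. Put $\mu=\ell'(d)(d+1)^{2K}$, and let $\xi$ be the number of joint output values of one frame.

\emph{Step 1: one block.} In this step $G_c$ refers to a single block of $d'\le d$ frames. For $E\subseteq A\subseteq[K]$, define
\[
\Gamma^{A,E}=\sum\big\{G_c:\ c_j=d'\text{ for }j\in A\setminus E,\ \ c_j=0\text{ for }j\notin A\big\}.
\]
One may think of $A$ as the transmitters that reach this block, and of $E$ as those that stop in it. From the definition and \eqref{eq:cuts},
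\begin{equation}\label{eq:gamma}
\Gamma^{A,E}\le\Gamma^{A,E\cup\{j\}}\ \ (j\in A\setminus E),\qquad
\tau_{\{j\}}\Gamma^{A,E}\le(d+1)\Gamma^{A\setminus\{j\},E\setminus\{j\}}\ \ (j\in E).
\end{equation}
We construct $E$-valid functions $H^{A,E}\ge\Gamma^{A,E}$ that depend only on the variables of $A$.

Suppose first that $E\ne A$, so that $|E|<K$. Each term $G_c$ of $\Gamma^{A,E}$ is a product over frames. Apply the induction hypothesis to it for the transmitters in $E$, separately for each value of the variables of $A\setminus E$. Let $H^{A,E}$ be the sum of the results. It is at most $\ell'(d)$ times a sum of at most $(d+1)^{2K}$ functions $(G_c)_{c'}$, with $c'_j=d'$ for $j\notin E$. By \eqref{eq:cuts}, each of these is bounded by a term of $\Gamma^{A,E}$. Hence $H^{A,E}\le\mu\Gamma^{A,E}$.

For $E=A$, choose for each $c$ and $i$ a valid $h_{c,i}\ge g_i^{T_i(c)}$ with $\tau_{[K]}h_{c,i}\le g_i^{[K]}$, which is possible by \eqref{eq:env}. Put
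\[
H^*=\sum_c\prod_ih_{c,i},\qquad H^{A,A}=\tau_{[K]\setminus A}H^* .
\]
These functions are valid. We have $\Gamma^{A,A}\le H^*$, and $\Gamma^{A,A}$ is unchanged by $\tau_{[K]\setminus A}$, so $\Gamma^{A,A}\le H^{A,A}$. Also $\tau_{[K]}H^*\le(d+1)^KG_0$, and $G_0$ is a term of $\Gamma^{A,A}$. A non-negative function on the block is at most $\xi^d$ times its average over all outputs. Altogether,
\begin{equation}\label{eq:upper}
H^{A,E}\le\begin{cases}\mu\,\Gamma^{A,E},&E\ne A\text{ or }A=\emptyset,\\ \xi^d\mu\,\Gamma^{A,E},&E=A\ne\emptyset.\end{cases}
\end{equation}
We also obtain
\begin{equation}\label{eq:moves}
H^{A,E}\le\mu H^{A,E\cup\{j\}}\ \ (j\in A\setminus E),\qquad
\tau_{\{j\}}H^{A,E}\le\mu^2H^{A\setminus\{j\},E\setminus\{j\}}\ \ (j\in E).
\end{equation}
For $E\ne A$ these follow from \eqref{eq:gamma} and \eqref{eq:upper}. For $E=A$ only the second arises, and $\tau_{\{j\}}H^{A,A}=H^{A\setminus\{j\},A\setminus\{j\}}$ by definition.

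\emph{Step 2: all blocks.} Mark the functions of block $b$ with a subscript $b$. For $u\in[0:L]^K$, let
\[
H_u=\prod_{b=1}^LH_b^{A_b,E_b},\qquad A_b=\{j:u_j\ge b\},\quad E_b=\{j:u_j=b\}.
\]
Take the blocks as the segments in Lemma \ref{lem:complete}. Conditions (a) and (b) hold by construction. Lowering $u_j$ by one removes $j$ from both $A_{u_j}$ and $E_{u_j}$, and adds $j$ to $E_{u_j-1}$ if $u_j\ge2$. No other factor changes. So \eqref{eq:moves} gives (c) with $\lambda=\mu^3$. Since $H_{(L,\ldots,L)}\ge G$, the lemma yields a valid $F$ with
\[
G\le F\le2(2K\mu^3)^{KL}\sum_uH_u .
\]

For a given $u$, the case $E_b=A_b\ne\emptyset$ can occur only for $b=\max_ju_j$. So the factor $\xi^d$ in \eqref{eq:upper} is paid at most once:
\[
H_u\le\xi^d\mu^L\prod_b\Gamma_b^{A_b,E_b}\le\xi^d\mu^L\sum_{c\in[0:r]^K}G_c .
\]
For the last inequality, expand the product. In each term, transmitter $j$ is kept in all blocks before $u_j$, in an initial part of block $u_j$, and nowhere later. The terms are therefore functions $G_c$ of the whole sequence, with distinct indices $c$.

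The required bound thus holds with the constant $2(2K\mu^3)^{KL}(L+1)^K\mu^L\xi^d$. For fixed $L$ we have $\log\mu=o(r)$, so the logarithm of this constant is $(r/L)\log\xi+o(r)$. Minimizing over $L\le r$ and taking a running maximum gives $\ell$.
\end{proof}

\noindent{\bf [Adding the receiver]} In the next two lemmas $x,s,y$ denote whole sequences. The transmitters may have any number of steps, and $w_k$ is part of the first input of transmitter $k$.

\begin{lemma}\label{lem:receiver}
Let $F(x\mid s,y)\ge0$ be valid for the transmitters for each $y$, and let $\Theta(x\mid s)\ge0$ be valid. Suppose that
\begin{equation}\label{eq:hyp}
M_T\,\tau_TF\le\tau_T\Theta\quad\text{for all }T\subseteq[K].
\end{equation}
Then some function $h\ge F\cdot\I[\wh=w]$, valid for all $K+1$ parties, has mass $(2K+2)^{K+1}|\Theta|$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:complete} with $J=K+1$ and $L=\lambda=1$. Given $u$, let $T$ be the set of transmitters with $u_k=0$, and put
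\[
H_u=\begin{cases}\tau_TF\cdot\I[\wh_U=w_U],&\text{if the receiver's coordinate is }1,\\ \tau_T\Theta/M,&\text{if it is }0.\end{cases}
\]
Condition (a) follows from the validity of $F$ and $\Theta$. So does (b), which only concerns inputs after the first step and hence not the messages. Condition (c) for a transmitter holds because dropping an indicator can only increase the function. The average of $\I[\wh_U=w_U]$ over $\wh$ is $M_T/M$, so (c) for the receiver is \eqref{eq:hyp}. Finally, $|H_0|=|\Theta|$.
\end{proof}

The next lemma absorbs negative terms in a component of small mass. A small admixture plays a similar role in \cite{YJmac}. Let $\tau'_k$ average over the \emph{last} output of transmitter $k$.

\begin{lemma}\label{lem:normalize}
Let $\Psi(x\mid s)$ be a box of the transmitters, and let $0\le\Phi(x\mid s,y)\le\Psi(x\mid s)$. Suppose that for each $k$ some valid $h_k\ge\tau'_k\Phi\cdot\I[\wh=w]$ has mass at most $\eta$. Then some box $\mZ$ of all $K+1$ parties satisfies
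\[
\mZ\ge\frac{\Phi\cdot\I[\wh=w]}{1+2^{K+1}\eta}.
\]
\end{lemma}

\begin{proof}
Let $\widetilde\Phi=\Phi\cdot\I[\wh=w]$, and let $\tau_0$ average over $\wh$. For non-empty $A\subseteq[K]$, put $\tau'_A=\prod_{k\in A}\tau'_k$ and pick $k(A)\in A$. Define
\[
Z=\frac{\Psi}{M}+(\Id-\tau_0)\prod_{k}(\Id-\tau'_k)\widetilde\Phi+\sum_{A\ne\emptyset}(\Id+\tau_0)\tau'_Ah_{k(A)} .
\]
The middle term sums to zero over the last output of each party, so it is valid with mass zero. Thus $Z$ is valid and $1\le|Z|\le1+2^{K+1}\eta$. Expanding the product gives
\[
Z-\widetilde\Phi=\frac{\Psi-\Phi}{M}+\sum_{A\ne\emptyset}\Big[(\Id+\tau_0)\tau'_Ah_{k(A)}+(-1)^{|A|}(\Id-\tau_0)\tau'_A\widetilde\Phi\Big].
\]
This is non-negative because $0\le\tau'_A\widetilde\Phi\le\tau'_Ah_{k(A)}$. Take $\mZ=Z/|Z|$.
\end{proof}

\noindent{\bf [Transmitters that cannot be heard]} Let $[K]$ be the disjoint union of $A$ and $D\ne\emptyset$. We say that $D$ is \emph{removable} if
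\begin{equation}\label{eq:factor}
\mP_S(s)\mN(y\mid x,s)=\mP_{S_A}(s_A)\,\mN_A(y\mid x_A,s_A)\,\Pi^D_{s_A,x_A,y}(s_D\mid x_D)
\end{equation}
for a channel $\mN_A$ and processes $\Pi^D_{s_A,x_A,y}$ on $D$. Summing over $s_D$ shows that $\mN_A$ is the channel seen by $A$ when the transmitters in $D$ send constants.

\begin{lemma}\label{lem:remove}
If $D$ is removable and $R\in\mathcal R(\mN,\mP_S)$, then $R_D=0$ and $R_A\in\mathcal R(\mN_A,\mP_{S_A})$.
\end{lemma}

\begin{proof}
Let $\mP$ be a box witnessing $R$, with marginal $\mP_A\in\NS_A$. The right side of \eqref{eq:factor} is a $D$-test kernel, so $f_D^{\ca}(\mP)=0$ and $R_D=0$.

By \eqref{eq:pair} and \eqref{eq:factor}, $(S_A,X_A,Y)$ has law $\mP_{S_A}\mP_A\mN_A$. Let $\emptyset\ne T\subseteq A$, and let $\Xi_A$ be a $T$-test kernel for $\mN_A$. Then $\Xi=\Xi_A\Pi^D$ is a $(T\cup D)$-test kernel for $\mN$: to check \eqref{eq:process}, sum first over $s_D$ and then over $s_T$. On the support of $\sfp$ we have $\mP_S\mN/\Xi=\mP_{S_A}\mN_A/\Xi_A$. By Lemma \ref{lem:dual}, $R(T)\le f^{\ca}_{T\cup D}(\mP)\le f^{\ca}_T(\mP_A)$, the last function being that of $\mN_A$.
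\end{proof}

Call a transmitter \emph{audible} if it can send at a positive rate with vanishing maximal error, using an unassisted causal code in which the other transmitters have no messages but may help. The next proof uses the forwarding of past states from \cite{LS1,LS2}. See also \cite{LN} on positive rates with causal CSIT.

\begin{lemma}\label{lem:audible}
The set $D$ of inaudible transmitters is empty or removable.
\end{lemma}

\begin{proof}
Let $A=[K]\setminus D$. Consider the law of $(S_A,Y)$ in one channel use when $X_k=t_k(S_k)$ for all $k$. We claim that it does not depend on $t_D$.

Otherwise, two tuples of maps that differ in a single coordinate $k\in D$ give different laws. By choosing between these two maps, transmitter $k$ has a binary-input memoryless channel of positive capacity with output $(S_A,Y)$. After $n$ uses of it, the transmitters in $A$ can reliably send their state sequences in $O(n)$ further uses. Then $k$ is audible, a contradiction.

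Taking $t_A$ constant, we get for every $t_D$
\[
\sum_{s_D}\mP_S(s)\mN\big(y\mid x_A,t_D(s_D),s\big)=\mP_{S_A}(s_A)\mN_A(y\mid x_A,s_A),
\]
with $\mN_A$ independent of $t_D$. Where the right side is positive, dividing $\mP_S\mN$ by it gives a process, by \eqref{eq:process}. Where it is zero, constant maps $t_D$ show that $\mP_S\mN=0$ for all $(s_D,x_D)$, and any process will do.
\end{proof}

\subsection{Coding scheme}
By Lemmas \ref{lem:remove} and \ref{lem:audible}, it suffices to achieve $\mathcal R(\mN_A,\mP_{S_A})$, where $A$ is the set of audible transmitters. If $A$ is empty there is nothing to prove. Otherwise, we let the inaudible transmitters send constants during the main phase, and we rename $A$ as $[K]$ and $\mN_A$ as $\mN$. Each remaining transmitter can send $b$ bits in $O(b)$ uses of the original channel, with maximal error vanishing as $b\to\infty$.

Fix $\mP\in\NS_{[K]}$ and $R$ with $R(T)\le f_T^{\ca}(\mP)$ for all non-empty $T$. Fix $\delta\in(0,1)$. Let $(\mB^T_\omega)$ attain the maximum in \eqref{eq:dual}, and write $\mP^m$ for $\mP^{\otimes m}$.

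\medskip\noindent{\bf [The ideal authentication rule]} A frame of $m$ letters $(s_l,x_l,y_l)$ is \emph{accepted} if every letter has positive probability under $\sfp$ and, for every non-empty $T$,
\begin{equation}\label{eq:accept}
\prod_{l=1}^m\mP(x_{U,l}\mid s_{U,l})\,\mB^T_{\omega_l}(x_{T,l}\mid s_{T,l})\ \ge\ 2^{m(R(T)-\delta)}\prod_{l=1}^m\mP(x_l\mid s_l).
\end{equation}
Let $a$ be the indicator of acceptance. By the law of large numbers, we can fix $m\ge1/\delta$ so that $\sfp^{\otimes m}(a=0)\le\delta/2$.

Let $n=mr$ and $M_k=\lfloor2^{nR_k}\rfloor$. Let $\chi$ indicate that at most $\delta r$ of the $r$ frames are rejected. Then $\sfp^{\otimes n}(\chi=1)\to1$ as $r\to\infty$. The ideal rule draws $X^n$ from $\mP^n$ and releases the messages when $\chi=1$. Its successful part is $\mP^n\chi\cdot\I[\wh=w]$.

\medskip\noindent{\bf [A valid function above the rule]} Fix $y^n$. In frame $i$, let
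\[
g_i=2^{-1-m\delta}\,\mP^m\cdot\big(a+2^{-mR_\Sigma}\big).
\]
Counting the rejected frames, and using $r\le n\delta$, gives
\begin{equation}\label{eq:rule}
\mP^n\chi\le2^{n\delta(2+R_\Sigma)}G .
\end{equation}
The left side of \eqref{eq:accept} is $T$-valid, and its average under $\tau_T$ is $\tau_T\mP^m$. The same is true of $\mP^m$. Since \eqref{eq:accept} bounds $\mP^ma$,
\begin{equation}\label{eq:frameenv}
g_i^T\le\tfrac12\big(2^{-mR(T)}+2^{-mR_\Sigma}\big)\tau_T\mP^m\le2^{-mR(T)}\tau_T\mP^m .
\end{equation}
For $T=\emptyset$ this holds because $a\le1$.

Apply Lemma \ref{lem:clip} for each $y^n$ to obtain $F\ge G$. Define
\[
\Theta_c=\prod_{i=1}^r\tau_{T_i(c)}\mP^m,\qquad\Theta=\ell(r)(r+1)^K\sum_c\Theta_c .
\]
Each $\Theta_c$ is a box that does not depend on $y^n$, so $|\Theta|=2^{o(n)}$. If $c_T=0$, then $T_i(c)\supseteq T$ for every $i$. In that case $M_TG_c\le\Theta_c$ by \eqref{eq:frameenv}, and $\tau_T\Theta_c=\Theta_c$. Using \eqref{eq:cuts},
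\[
M_T\tau_TF\le\ell(r)(r+1)^K\sum_{c:\,c_T=0}M_TG_c\le\tau_T\Theta .
\]
Lemma \ref{lem:receiver} and \eqref{eq:rule} now give a valid $h$ with
\begin{equation}\label{eq:h}
h\ge\mP^n\chi\cdot\I[\wh=w],\qquad|h|\le2^{n\delta(2+R_\Sigma)+o(n)} .
\end{equation}

\medskip\noindent{\bf [Tags]} Trading a low-rate side link for probability of success is familiar from work on edge removal \cite{KK}. Here it takes the following form. Let $\Lambda=\lceil2^{n\delta(3+R_\Sigma)}\rceil$. Give transmitter $k$ one more step, with no input and with output a tag $\gamma_k\in[\Lambda]$. Give the receiver an additional input $\gamma'\in[\Lambda]^K$. Put
\[
\Psi=\Lambda^{-K}\mP^n,\qquad\Phi=\Psi\,\chi\,\I[\gamma=\gamma'] .
\]
Then $\tau'_k\Phi\le\Lambda^{-K-1}\mP^n\chi$. The function $h_k=\Lambda^{-K-1}h$ is valid in the extended system, where its mass is $\eta=|h|/\Lambda$. By \eqref{eq:h}, $\eta\to0$. Lemma \ref{lem:normalize} gives a box
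\begin{equation}\label{eq:final}
\widetilde\mZ\ge(1-o(1))\,\Lambda^{-K}\,\mP^n\chi\;\I[\gamma=\gamma']\,\I[\wh=w].
\end{equation}

The scheme runs as follows. For $n$ channel uses, the transmitters feed their messages and states to $\widetilde\mZ$ and send its outputs. They then obtain their tags and send them in turn with their unassisted codes. The receiver decodes the tags as $\gamma'$, enters $(y^n,\gamma')$ into $\widetilde\mZ$, and outputs $\wh$. All processing outside $\widetilde\mZ$ is local and causal, so this is a scheme in the sense of Section \ref{sec:schemes}.

\subsection{Analysis}
The tag phase uses fresh states and noise. So $\gamma'=\gamma$ with probability $1-o(1)$, uniformly over everything that precedes that phase. Substituting \eqref{eq:final} into \eqref{eq:joint} and summing over the $\Lambda^K$ values of the tags gives
\[
\Pr(\widehat W=W)\ge(1-o(1))\,\sfp^{\otimes n}(\chi=1)\longrightarrow1 .
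\]
The total blocklength is at most $n(1+C\delta)$ for large $n$, where $C$ depends only on the channel and on $R$. Other blocklengths are reached by padding. Hence $R/(1+C\delta)$ is achievable, and letting $\delta\to0$ gives $\mathcal R\subseteq\mathcal C^{\NS,\ca}$.

\subsection{Converse}\label{sec:converse}
We return to the original channel. Let $\mZ$ be a scheme with error probability $\epsilon$, and let $\sfp^*$ be its joint distribution \eqref{eq:joint}. Define
\[
\overline\mP(x\mid s)=\frac1{nM}\sum_{i=1}^n\sum_w\ \sum_{s^n:\,s_i=s}\ \prod_{l\ne i}\mP_S(s_l)\;\mZ(X_i=x\mid w,s^n).
\]
Summing over $x_k$ removes all dependence of $\mZ(X_i=x\mid w,s^n)$ on $s_k^n$, so $\overline\mP\in\NS_{[K]}$. The time average of the law of $(S_i,X_i,Y_i)$ is $\mP_S\overline\mP\mN$.

Fix a non-empty $T$ and a positive $T$-test kernel $\Xi$. Consider the channel-absent distribution
\[
\sfq=\frac1M\,\mZ(x^n,\wh\mid w,s^n,y^n)\prod_{i=1}^n\Xi(s_i,y_i\mid x_i).
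\]
We sum out the variables of $T$ backward in time. With everything else fixed, $\mZ$ is a valid one-step function of $(s_{T,n},x_{T,n})$, by $(k,n-1)$-consistency. By \eqref{eq:pair}, summing it against $\Pi_{\omega_n}$ gives its mass $\sum_{x_{T,n}}\mZ$. This is in turn a valid one-step function of $(s_{T,n-1},x_{T,n-1})$, and we continue down to time $1$. The result is
\begin{equation}\label{eq:qmarg}
\sum_{s_T^n,x_T^n}\sfq=\frac1M\,\mZ(x_U^n,\wh\mid w_U,s_U^n,y^n)\prod_{i=1}^n\mP_{S_U}(s_{U,i})\,\mQ(y_i\mid s_{U,i},x_{U,i}).
\end{equation}
Summing further over $\wh$, $y^n$, $x_U^n$, $s_U^n$ and $w$, in this order, gives $1$. So $\sfq$ is a probability distribution. Since \eqref{eq:qmarg} does not depend on $w_T$, we have $\sfq(\widehat W_T=W_T)=1/M_T$.

The factor $\mZ$ cancels in $\sfp^*/\sfq$. Data processing for the event $\{\widehat W_T=W_T\}$ therefore gives
\begin{equation}\label{eq:dp}
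(1-\epsilon)\log M_T-1\le D(\sfp^*\Vert\sfq)=n\,\E_{\mP_S\overline\mP\mN}\log\frac{\mP_S(S)\mN(Y\mid X,S)}{\Xi(S,Y\mid X)} .
\end{equation}
Given a sequence of schemes achieving $R$, pass to a subsequence along which $\overline\mP\to\mP\in\NS_{[K]}$. Divide \eqref{eq:dp} by $n$, take the limit, and then take the infimum over positive kernels. By Lemma \ref{lem:dual}, $R(T)\le f_T^{\ca}(\mP)$ for every $T$. Since $\mathcal R$ is closed, $\mathcal C^{\NS,\ca}\subseteq\mathcal R$. \hfill\qed

\section{Conclusion}
We have given single-letter NS-assisted capacity regions for the MAC with distributed causal and non-causal CSIT. Each bound is the mutual information available to a state-informed receiver, minus a penalty for the signaling that appears after conditioning on the output. With non-causal CSIT the penalty is determined by the orderings of the transmitters. With causal CSIT it is determined by all logically consistent processes. The unassisted and entanglement-assisted regions remain open in general, and our results give outer bounds for both.

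\appendix

\section{Proof of Theorem \ref{thm:cyclic}}\label{app:cyclic}
For an output $y=(0,y')$, define
\[
\Pi_y(s\mid x)=\tfrac12\,\I\big[s+y'+(x_3,x_1,x_2)\in\{000,111\}\big].
\]
Up to relabeling, this is the process of \cite{BFW}. To verify \eqref{eq:process}, we count the pairs $(s,g)$ that solve $s_k=y'_k+t_{k-1}(s_{k-1})+g$ for $k=1,2,3$, with indices modulo $3$. If some $t_k$ is constant, then each $g\in\{0,1\}$ gives exactly one solution. Otherwise every $t_k$ has the form $t_k(s)=s+b_k$. Adding the three equations then determines $g$, and this $g$ gives two solutions. In both cases there are two solutions, as required.

For $y=(1,y')$, let $\Pi_y=1/8$. Take $T=[3]$, with $\mQ(1,y')=\beta/2$ and $\mQ(0,y')=(1-\beta)/8$. On the support of the channel, $\mP_S\mN/\Xi$ equals $2$ when $V=1$ and equals $1$ when $V=0$. So $f^{\ca}_{[3]}(\mP)\le\beta$ for every $\mP$. Conversely, any one transmitter achieves rate $\beta$ without assistance if the others send $0$ and the receiver treats $V=0$ as an erasure. Time sharing proves the first claim.

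For the second claim, let $\mP$ be uniform, let $T\ne\emptyset$, and let all processes in $\Xi$ have a definite order. The event $\mathcal E=\{\mN(y\mid x,s)>0\}$ has probability $1$ under $\sfp$. Flipping any single $x_k$ takes a point of $\mathcal E$ out of $\mathcal E$. Under $\mP\Xi$, the output of the last transmitter visited is a uniform bit independent of everything generated before it. Hence $\mP\Xi(\mathcal E)\le1/2$ and $D(\sfp\Vert\mP\Xi)\ge1$. This proves the claim. \hfill\qed

\medskip
We also prove the first part of Corollary \ref{cor:gap}. By \eqref{eq:ncdual} below, the last paragraph gives $f_T^{\nc}\ge1$ for uniform $\mP$ and all non-empty $T$. For the upper bound, keep $\mQ$ and the processes for $V=1$, and use the order $(1,2,3)$. For $V=0$, draw $s_1,s_2$ uniformly and set $s_3=y'_3+x_2+y'_2+s_2+x_1$. Then $\mP_S\mN/\Xi=2$ on the whole support, so $f^{\nc}_{[3]}(\mP)\le1$ for every $\mP$.

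\section{Example}\label{app:example}
This example proves the second part of Corollary \ref{cor:gap}. Let $K=2$, with binary inputs and independent uniform binary states. Let $V$ be channel noise, uniform on $\{1,2\}$, and let
\[
Y=(V,\ X_V+S_{3-V})\pmod 2 .
\]
The receiver thus sees the input of a random transmitter, masked by the state of the other.

For $y=(v,z)$, take $\mQ(y)=1/4$ and $\Pi_y(s\mid x)=\frac12\I[s_{3-v}=z+x_v]$. This process visits transmitter $v$ first. It satisfies $\Xi=\mP_S\mN$, so $f^{\ca}_{\{1,2\}}=0$ and $\mathcal C^{\NS,\ca}=\{0\}$.

With non-causal CSIT the order may not depend on $y$. Use the order $(1,2)$, keeping the process above for $v=1$ and using the uniform process for $v=2$. On the support, $\mP_S\mN/\Xi$ equals $1$ for $v=1$ and $2$ for $v=2$. So $f^{\nc}_{\{1,2\}}(\mP)\le1/2$ for every $\mP$. For uniform $\mP$,
\[
I(X_k;Y\mid X_{3-k},S)=\tfrac12,\qquad I(X;Y\mid S)=1,\qquad I(X_k;S_{3-k}\mid S_k,Y)=\tfrac12\qquad(k=1,2).
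\]
All three bounds of Theorem \ref{thm:nc} then equal $1/2$, which gives the stated region.

\section{Proof of Theorem \ref{thm:nc}}\label{app:nc}
\noindent{\bf [Dual form]} Call a $T$-test kernel $\sigma$-ordered if all its processes $\Pi_\omega$ are $\sigma$-ordered. Put
\[
\mB^\sigma_\omega(x_T\mid s_T)=\prod_j\sfp(x_{\sigma_j}\mid\omega,s_{\sigma_{\le j}},x_{\sigma_{<j}}).
\]
The chain rule gives $\Delta_T^\sigma=\E\log[\sfp(X_T\mid S_T,\Omega)/\mB^\sigma_\Omega(X_T\mid S_T)]$. For a $\sigma$-ordered $\Xi$ and $\mB=\mB^\sigma$, the denominator in \eqref{eq:gap} is a probability distribution. It equals $\sfp$ when $\mQ$ and the factors $\pi_j$ are the corresponding conditionals of $\sfp$. Hence
\begin{equation}\label{eq:ncdual}
I(X_T;Y\mid X_U,S)-\Delta_T^\sigma=\E\log\frac{\mP(X_U\mid S_U)\mB^\sigma_\Omega(X_T\mid S_T)}{\mP(X\mid S)}=\min_{\Xi\ \sigma\text{-ordered}}D(\sfp\Vert\mP\Xi).
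\end{equation}
Mixing each factor of $\Xi$ with a uniform distribution shows, as before, that $f_T^{\nc}$ is an infimum over positive kernels. So it is concave and upper semicontinuous.

\medskip\noindent{\bf [Converse]} Repeat Section \ref{sec:converse} with a positive $\sigma$-ordered kernel. Only \eqref{eq:qmarg} needs a new argument. Let $k$ be last in $\sigma$. The kernel does not depend on $x_k^n$, and summing $\mZ$ over $x_k^n$ removes its dependence on $(w_k,s_k^n)$. The factors of the kernel that generate $s_k^n$ then sum to $1$. Continuing backward through $\sigma$ gives \eqref{eq:qmarg}.

\medskip\noindent{\bf [Achievability]} Suppose that $\mP_S\mN$ does not depend on some $x_k$. Then \eqref{eq:factor} holds with $D=\{k\}$ and with $\Pi^D$ the conditional law of $S_k$ given $(S_A,X_A,Y)$. The proof of Lemma \ref{lem:remove} applies to $f^{\nc}$, because appending $k$ to an ordering keeps a kernel ordered. Removing such transmitters one at a time, we may assume that $\mP_S\mN$ depends on every $x_k$.

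For the uniform box, $f_T^{\nc}>0$ for every non-empty $T$. Indeed, a zero in \eqref{eq:ncdual} would force $\mP_S\mN=\Xi$, and an ordered $\Xi$ does not depend on the output of its last transmitter. By concavity, mixing with the uniform box shows that it suffices to achieve tuples with
\[
R(T)+2\delta\le f_T^{\nc}(\mP)\quad\text{for all non-empty }T,\text{ for some }\delta>0 .
\]

Let $M_k=\lfloor2^{nR_k}\rfloor$. Let $\chi$ indicate that every letter has positive probability under $\sfp$ and that, for all non-empty $T$ and all orderings $\sigma$ of $T$,
\begin{equation}\label{eq:ncaccept}
\prod_{i=1}^n\mP(x_{U,i}\mid s_{U,i})\,\mB^\sigma_{\omega_i}(x_{T,i}\mid s_{T,i})\ge2^{n(R(T)+\delta)}\,\mP^n(x^n\mid s^n).
\end{equation}
By \eqref{eq:ncdual} and the law of large numbers, $\sfp^{\otimes n}(\chi=1)\to1$. Put $\Phi=\mP^n\chi$, and write $\tau_k$ for $\tau_{\{k\}}$. Define
\[
E_kg=\max_{s_k^n}\tau_kg,\qquad H_T=\sum_\sigma E_{\sigma_1}\cdots E_{\sigma_{|T|}}\Phi,\qquad H_\emptyset=\Phi,
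\]
where the sum is over the orderings of $T$. The function $H_T$ depends on no variable of $T$, and $\tau_kH_T\le H_{T\cup\{k\}}$ for every $k$.

Bound $\Phi$ by \eqref{eq:ncaccept} and apply $E_{\sigma_{|T|}},\ldots,E_{\sigma_1}$ in turn. Each operator sums out the last remaining factor of $\mB^\sigma$, and what is left does not involve the state being maximized over. Therefore
\begin{equation}\label{eq:ncenv}
H_T\le K!\,2^{-n(R(T)+\delta)}\,\tau_T\mP^n\qquad(T\ne\emptyset).
\end{equation}

For each $y^n$, apply Lemma \ref{lem:complete} with $J=K$ and $L=\lambda=1$, taking $H_u=H_{\{k:u_k=0\}}$. Condition (b) is empty, since each transmitter has one step. We obtain a valid $F$ with $\Phi\le F\le C\sum_TH_T$. Here and below, $C$ and $C'$ depend only on $K$. By \eqref{eq:ncenv}, for every $k$ and $T$,
\[
M_T\,\tau_T(\tau_kF)\le C'2^{-n\delta}\sum_{T'\supseteq T\cup\{k\}}\tau_{T'}\mP^n\le\tau_T\Theta,
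\qquad\Theta=C'2^{-n\delta}\sum_{T'\subseteq[K]}\tau_{T'}\mP^n .
\]
Lemma \ref{lem:receiver}, applied to $\tau_kF$, gives a valid $h_k\ge\tau_k\Phi\cdot\I[\wh=w]$ of mass $O(2^{-n\delta})$. With one step per transmitter, $\tau'_k=\tau_k$. So Lemma \ref{lem:normalize} applies with $\Psi=\mP^n$. It yields a scheme whose probability of success is at least $(1-O(2^{-n\delta}))\,\sfp^{\otimes n}(\chi=1)$, which tends to $1$. \hfill\qed

\end{document}
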